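\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\End{{\rm End\,}}
\def\Hom{{\rm Hom\,}}
\def\Fin{{\rm Fin\,}}
\def\cf{{\rm cf\,}}
\def\cc{{\mathfrak c}}
\def\Rh{\widehat R}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{ENDOMORPHISM RINGS OF MODULES OF PRESCRIBED CARDINALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $R$ is a countable principal ideal domain which is not a field, the main example being $R=\mathbb Z$. Modules, algebras and homomorphisms are taken over $R$, and $\cc=2^{\aleph_0}$. Let $\Rh$ be the completion of $R$ in the topology given by its non-zero ideals. A module $M$ is {\em cotorsion-free} if it is torsion-free and reduced and $\Hom(\Rh,M)=0$. We say that an algebra $A$ is {\em realized in} the infinite cardinal $\lambda$ if there is a module $G$ with
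$$\End G\cong A\quad\text{and}\quad |G|=\lambda .$$

Corner \cite{Co1} proved that every countable reduced torsion-free ring is the endomorphism ring of a countable group. Dugas and G\"obel \cite{DG} showed that every cotorsion-free algebra is an endomorphism algebra, but their modules are much larger than the algebra. Later work reduced the size. A cotorsion-free algebra $A$ is known to be realized in $\lambda$ in each of the following cases.
\begin{enumerate}
\item[(K1)] $|A|\le\lambda<\cc$. This is Corner's method, as extended by G\"obel and May \cite{GM1,GM2}.
\item[(K2)] $|A|\le\lambda=\lambda^{\aleph_0}$. This uses Shelah's Black Box; see \cite{S3,CG,GT}.
\item[(K3)] $|A|<\mu=\mu^{\aleph_0}\le\lambda$ for some cardinal $\mu$. This is \cite[Theorem 4.1]{GS}.
\end{enumerate}
More recent realization theorems, such as \cite{GHS,AGS}, make the module more free at the cost of larger cardinals.

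The question behind the paper \cite{GS} of G\"obel and Shelah is whether the condition $\lambda^{\aleph_0}=\lambda$ belongs to the algebra or only to the Black Box. Their result (K3) removes it for cardinals above $|A|^{\aleph_0}$. It says nothing about the interval $|A|\le\lambda<|A|^{\aleph_0}$. In particular it does not tell us whether Corner's theorem, where the ring and the group have the same size, holds in all cardinals.

We show in ZFC that the condition can be dropped altogether as soon as $\lambda>|A|$.

\medskip

{\bf Theorem \ref{4.4}} {\it Let $A$ be a cotorsion-free algebra. Then $A$ is realized in every cardinal $\lambda>|A|$. If $|A|\le 2^{\cc}$, then $A$ is also realized in $|A|$.}

\medskip

We also show that the remaining inequality $\lambda>|A|$ cannot be weakened. Corner's theorem is false at $\beth_\omega$.

\medskip

{\bf Theorem \ref{3.3}} {\it Let $\lambda$ be an uncountable strong limit cardinal of cofinality $\omega$. There is a commutative cotorsion-free algebra of cardinality $\lambda$ which is not the endomorphism algebra of any module of cardinality $\le\lambda$.}

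\medskip

Thus $|A|^+$, and not $|A|^{\aleph_0}$, is the exact general bound in the theorem of Dugas and G\"obel. Under GCH we obtain the complete list of cardinals in which Corner's theorem holds. The assertion that every cotorsion-free ring of size $\aleph_\omega$ is the endomorphism ring of a group of size $\aleph_\omega$ turns out to be independent of ZFC $+$ CH (Corollary \ref{4.5}).

The first assertion of Theorem \ref{4.4} goes beyond (K1)--(K3) when $|A|\ge\cc$ and $|A|^{\aleph_0}>|A|^+$, which requires the singular cardinal hypothesis to fail. The second assertion and Theorem \ref{3.3} are new without any such assumption.

For algebras which are not cotorsion-free one realizes $A$ modulo an ideal $\Fin G$ of endomorphisms of finite rank. Here the answer in the local case is the opposite one: the condition $\lambda^{\aleph_0}=\lambda$ is necessary (Theorem \ref{3.4}). This sharpens \cite[Corollary 3.6]{GS} and corrects two other statements of \cite{GS}; see Remark \ref{3.5}.

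\medskip

The difficulty in Theorem \ref{4.4} is one of counting. A prediction principle has to deal with the images of countable sets, and a module of size $\kappa$ has $\kappa^{\aleph_0}$ countable subsets. Lemma \ref{2.4} removes this difficulty. Using Baire category, we attach new elements to a given sequence in such a way that, under any homomorphism, the image of {\em one} of them determines the image of the whole sequence up to $\cc$ possibilities. Hence only $\kappa+\cc$ sequences of values can occur, and a pigeonhole argument replaces prediction.

The rest of the construction uses familiar ideas. We force an endomorphism to be scalar element by element, as in \cite{Co1}. We use disjoint stationary sets, as in \cite{S1}. We pass to larger cardinals by the `Shelah elevator' of \cite{S1,Co2,GM2}. Theorem \ref{3.3} rests on a universal cotorsion-free module, built in the way one builds special models. For universal groups in related classes see \cite{KS,S4}.

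\section{Basic definitions and auxiliary results}

Choose non-zero $q_n\in R$ $(n\in\omega)$ such that $q_n\mid q_{n+1}$ and every non-zero element of $R$ divides some $q_n$. Let $M$ be torsion-free and reduced. Then $M$ is pure and dense in its completion $\widehat M$, and homomorphisms between such modules extend to continuous $\Rh$-linear maps of the completions. If $N$ is pure in $M$, then $\widehat N\subseteq\widehat M$. The module $M$ is cotorsion-free if and only if $\Rh m\not\subseteq M$ for all $0\ne m\in M$. The class of cotorsion-free modules is closed under submodules, direct sums and extensions. For these facts see \cite{F,GT}.

We have $\Rh=\prod_pJ_p$ and $\widehat M=\prod_p\widehat M_p$, where $p$ runs over the primes of $R$, $J_p$ is the $p$-adic completion of $R$, and $\widehat M_p$ is the $p$-adic completion of a free $J_p$-module. Fix bases of these free modules. Their coordinate maps $\gamma:\widehat M\to J_p$ separate the elements of $\widehat M$, and for every $y\in\widehat M$ the set
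$$[y]=\{\gamma:\gamma(y)\ne0\}$$
is countable. Consequently,
\begin{equation}\label{count}
\begin{array}{l}
\text{for each $m\in M$ there are at most $\cc$ sequences $(v_n)_{n\in\omega}$ in $M$}\\
\text{such that $[v_n]\subseteq[m]$ for all $n$.}
\end{array}
\end{equation}

Let $\Lambda$ be a set and let $E$ be torsion-free and reduced. We write $C(\Lambda,E)$ for the completion of the direct sum $E^{(\Lambda)}$. Its elements are functions $y:\Lambda\to\widehat E$, and each has countable {\em support} $\{b:y(b)\neq 0\}$. We identify $b\in\Lambda$ with the corresponding unit vector of $C(\Lambda,R)$. For $t\in C(\Lambda,R)$ and $e\in E$ let $te\in C(\Lambda,E)$ be the function $b\mapsto t(b)e$. A family in $R^\Lambda$ is called {\em independent} if it is linearly independent modulo $R^{(\Lambda)}$.

\begin{definition}\label{2.1}
A {\bf triangular system} $(\Lambda,T)$ consists of a partition of $\Lambda$ into a well-ordered family of {\bf blocks} and a family $T$ in $C(\Lambda,R)$. Each $t\in T$ is said to belong to one block, and we require the following.
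\begin{enumerate}
\item[(i)] Each $t\in T$ vanishes on all blocks after its own block, and on its own block it takes values in $R$.
\item[(ii)] For each block, the restrictions to it of the elements belonging to it are independent.
\end{enumerate}
We denote by $X(T,E)$ the pure closure of $E^{(\Lambda)}+\sum_{t\in T}tE$ in $C(\Lambda,E)$.
\end{definition}

Thus every $y\in X(T,E)$ has a representation as a finite sum
\begin{equation}\label{rep}
ry=y_0+\sum_{t\in T}te_t\qquad(0\ne r\in R,\ y_0\in E^{(\Lambda)},\ e_t\in E).
\end{equation}

\begin{lemma}\label{2.2}
Let $(\Lambda,T)$ be a triangular system.
\begin{enumerate}
\item[(a)] Suppose that some $e_t$ in (\ref{rep}) is non-zero, and let $K$ be the last block to which such a $t$ belongs. Then $\sum te_t$ is non-zero at infinitely many points of $K$.
\item[(b)] If $0\ne y\in X(T,E)$, then there is a last block on which $y$ does not vanish, and on this block $y$ takes values in $E$.
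\item[(c)] If $E$ is cotorsion-free, then so is $X(T,E)$.
\end{enumerate}
\end{lemma}

{\bf Proof.} (a) On $K$ only the elements belonging to $K$ contribute. Their coefficients $e_t$ generate a free module of finite rank. Apply a functional on this free module which is non-zero on one of them, and use independence.

(b) Take the last block which meets the support of $y_0$ or to which some $t$ with $e_t\ne0$ belongs. Then $ry$ vanishes on all later blocks. By (a) it does not vanish on this block, and its values there lie in $E$. Since $E$ is pure in $\widehat E$, the same holds for $y$.

(c) The module is torsion-free and reduced. Suppose that $y\ne0$ and $\Rh y\subseteq X(T,E)$. Let $K$ be the block given by (b), and choose $b\in K$ with $y(b)\ne0$. For each $\pi\in\Rh$ the element $\pi y$ vanishes after $K$, so $\pi y(b)\in E$ by (b). This is impossible in a cotorsion-free module. \qed

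Let $D$ be the module of all sequences in $R^\omega$ which converge to $0$. Since $R$ is countable, fewer than $\cc$ elements of $D$ have fewer than $\cc$ elements of $D$ dependent on them. Hence, given $\cc$ subsets of $D$ of size $\cc$, we can choose by recursion one element from each so that the resulting family is independent.

\begin{lemma}\label{2.3}
There is an independent family $z_{Y,\pi}\in D$, indexed by the infinite sets $Y\subseteq\omega$ and the elements $\pi\in\Rh$, such that $z_{Y,\pi}$ has support in $Y$ and $\sum_kz_{Y,\pi}(k)=0$ in $\Rh$.
\end{lemma}

{\bf Proof.} Split $Y$ into pairs. On the $k$-th pair put either $(q_k,-q_k)$ or $(0,0)$. This gives $\cc$ candidates for $z_{Y,\pi}$, and the preceding remark applies. \qed

The next lemma is the main tool of Section 4.

\begin{lemma}\label{2.4}
There are an independent family $z_\xi\in D$ and elements $w_\xi\in C(\omega,R)$ $(\xi<\cc)$ with the following property. If $M$ is torsion-free and reduced and $(u_n)$, $(v_n)$ are sequences in $M$, then for some $\xi<\cc$
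$$\bigcup_{n\in\omega}[v_n]\ \subseteq\ \Big[\sum_nz_\xi(n)u_n+\sum_nw_\xi(n)v_n\Big].$$
\end{lemma}

{\bf Proof.} Choose any independent family $z_\xi$ $(\xi<\cc)$ in $D$. Consider the sequences $(p_k,\alpha_k,\beta_k)_{k\in\omega}$ in which $p_k$ is a prime, $\alpha_k,\beta_k\in J_{p_k}^{\,\omega}$ and $\beta_k\ne0$. There are $\cc$ of them, and we enumerate them by the ordinals $\xi<\cc$.

Given the $\xi$-th sequence, consider for each $k$ the set of all $w\in C(\omega,R)$ with
$$\sum_nz_\xi(n)\alpha_k(n)+\sum_nw(n)\beta_k(n)=0 .$$
This set is closed. It has empty interior, because adding any $q_m$ to $w$ at a place $n$ with $\beta_k(n)\ne0$ destroys the equation. As $C(\omega,R)$ is a complete metric space, Baire's theorem gives an element $w_\xi$ which lies in none of these countably many sets.

Now let $M$, $(u_n)$ and $(v_n)$ be given. We may assume that some $v_n\ne0$. List $\bigcup_n[v_n]$ as $\gamma_k:\widehat M\to J_{p_k}$ $(k\in\omega)$, with repetitions if necessary, and put $\alpha_k(n)=\gamma_k(u_n)$ and $\beta_k(n)=\gamma_k(v_n)$. The index $\xi$ of this sequence is as required. \qed

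Finally we quote the form of the elevator which we shall use.

\begin{theorem}[G\"obel, May \cite{GM2}]\label{2.5}
Let $A$ be an algebra, let $\lambda\ge|A|$ be infinite, and let $F$ be the free left $A$-module of rank $\lambda$. There are direct summands $V_0,\dots,V_3$ of the $A$-module $F$ such that the $R$-endomorphisms of $F$ which leave every $V_j$ invariant are exactly the multiplications by elements of $A$.
\end{theorem}

\section{Non-existence of realizations}

We first show that a large cotorsion-free module has many cotorsion-free quotients.

\begin{lemma}\label{3.1}
Let $M$ be cotorsion-free, let $\theta=\theta^{\cc}$ be infinite, and let $E\subseteq M$ have size $\le\theta$. Then there is a submodule $N\supseteq E$ of size $\le\theta$ such that $M/N$ is cotorsion-free.
\end{lemma}

{\bf Proof.} Over a set of $\theta$ constants there are only $\theta^\cc=\theta$ systems of at most $\cc$ linear equations, up to renaming the unknowns. Adjoining solutions in $\cc^+$ steps, we find a submodule $N\supseteq E$ of size $\le\theta$ such that every such system with constants in $N$ which is solvable in $M$ is solvable in $N$.

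Let $N\subseteq K\subseteq M$ with $|K/N|\le\cc$, and let $(k_j)$ be a system of representatives for $K/N$. The equations $\sum r_jx_j=n$ $(n\in N)$ satisfied by $(k_j)$ have a solution $(n_j)$ in $N$. Then $k_j+N\mapsto k_j-n_j$ is a homomorphism which splits $K\to K/N$. Hence every submodule of $M/N$ of size $\le\cc$ embeds in $M$. So $M/N$ has no torsion, and it contains no non-zero image of $\Rh$ or of the quotient field of $R$. \qed

In the next two results $\lambda$ is an uncountable strong limit cardinal of cofinality $\omega$. Choose infinite cardinals $\theta_n$ with supremum $\lambda$ such that $\theta_n^{\,\cc}=\theta_n$ and $2^{\theta_n}\le\theta_{n+1}$.

\begin{proposition}\label{3.2}
There is a cotorsion-free module $U$ of cardinality $\lambda$ into which every cotorsion-free module of cardinality $\le\lambda$ embeds.
\end{proposition}

{\bf Proof.} We construct a chain $0=U_0\subseteq U_1\subseteq\cdots$ with $|U_n|\le\theta_n$. Consider the modules $W\supseteq U_n$ of size $\le\theta_n$ for which $W/U_n$ is cotorsion-free. Up to isomorphism over $U_n$ there are at most $2^{\theta_n}$ of them. Let $U_{n+1}$ be the amalgamated sum over $U_n$ of a set of representatives. Then $|U_{n+1}|\le\theta_{n+1}$, and $U_{n+1}/U_n$ is a direct sum of cotorsion-free modules. Put $U=\bigcup_n U_n$.

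Each $U/U_n$ is the union of a chain of pure cotorsion-free submodules, so it is torsion-free and reduced. Let $h:\Rh\to U$ be a homomorphism, and choose $n$ with $h(1)\in U_n$. Since $\Rh/R$ is divisible and $U/U_n$ is reduced, $h(\Rh)\subseteq U_n$. Hence $h=0$, and $U$ is cotorsion-free.

Let $M$ be cotorsion-free of size $\le\lambda$. By Lemma \ref{3.1}, $M$ is the union of a chain $0=M_0\subseteq M_1\subseteq\cdots$ such that $|M_{n+1}|\le\theta_n$ and every $M/M_n$ is cotorsion-free. Suppose that $M_n$ has been embedded in $U_n$, and let $W$ be the amalgamated sum of $U_n$ and $M_{n+1}$ over $M_n$. Then $|W|\le\theta_n$, and $W/U_n\cong M_{n+1}/M_n$ is cotorsion-free. So $W$ embeds in $U_{n+1}$ over $U_n$, and the given embedding extends to $M_{n+1}$. Thus $M$ embeds in $U$. Taking $M$ free of rank $\lambda$ we see that $|U|=\lambda$. \qed

\begin{theorem}\label{3.3}
Let $\lambda$ be an uncountable strong limit cardinal of cofinality $\omega$. There is a commutative cotorsion-free algebra $A$ of cardinality $\lambda$ which is not the endomorphism algebra of any module of cardinality $\le\lambda$.
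\end{theorem}

{\bf Proof.} Take $U$ from Proposition \ref{3.2}, and let $A=R\oplus U$ with $U^2=0$. Suppose that $\End G=A$ and $|G|\le\lambda$. Then $|G|=\lambda$, because $\lambda$ is a strong limit. Moreover $G$ is cotorsion-free (cf.\ \cite{DG}). Indeed, otherwise $G$ has a summand which is a non-zero cyclic torsion module, a Pr\"ufer module, the quotient field of $R$, or some $J_p$. In each case $\End G$ is not cotorsion-free.

For $E\subseteq G$ let $I(E)$ be the module of all endomorphisms which vanish on $E$. We claim that
\begin{equation}\label{large}
|E|<\lambda\quad\Longrightarrow\quad|I(E)|\ge\lambda .
\end{equation}
We first show that $I(E)\ne0$. By Lemma \ref{3.1} there is $N\supseteq E$ of size $<\lambda$ with $G/N$ cotorsion-free. Choose an embedding $\iota:G/N\to U\subseteq A$. As $G/N\ne0$ and $A$ acts faithfully on $G$, there is $g\in G$ such that the endomorphism
$$x\longmapsto\iota(x+N)\,g$$
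of $G$ is non-zero. It lies in $I(E)$.

Now suppose that $|I(E)|<\lambda$. For each non-zero $\sigma\in I(E)$ add to $E$ an element on which $\sigma$ does not vanish. The enlarged set $E'$ has size $<\lambda$, and $I(E')=0$. This contradicts what we have just shown, so (\ref{large}) holds.

Write $G$ as the union of an ascending chain of sets $E_n$ of size $<\lambda$, and put $I_n=I(E_n)$. Then $I_n$ embeds in $\prod_{m>n}I_n/I_m$. Since $\theta_k^{\aleph_0}<\lambda$, it follows from (\ref{large}) that for all $n$ and $k$ there is $m>n$ with $|I_n/I_m|\ge\theta_k$. Hence we can choose $n_0<n_1<\cdots$ and sets $\Sigma_k\subseteq I_{n_k}$ of $\theta_k$ elements which are distinct modulo $I_{n_{k+1}}$.

For $(\sigma_k)\in\prod_k\Sigma_k$ the sum $\sum_k\sigma_k$ is finite at every point of $G$, so it is an endomorphism. If two such sequences first differ at $k$, then their sums differ on $E_{n_{k+1}}$. Therefore
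$$|A|\ge\prod_k\theta_k=\lambda^{\aleph_0}>\lambda,$$
a contradiction. \qed

We turn to algebras which are not cotorsion-free. Fix a prime $p$, and let $G$ be torsion-free and $p$-reduced, that is, $\bigcap_np^nG=0$. Then $G\subseteq\widehat G_p$. Let $\Fin G$ be the ideal of all endomorphisms whose image lies in a finitely generated $J_p$-submodule of $\widehat G_p$. The counting of almost disjoint sets in the following proof is modelled on arguments for $p$-groups; see \cite{S2,PS}.

\begin{theorem}\label{3.4}
Let $G$ be torsion-free and $p$-reduced of cardinality $\lambda$, where $\cc\le\lambda<\lambda^{\aleph_0}$. If $\End G=A\oplus\Fin G$ and $|A|\le\lambda$, then $A$ is cotorsion-free.
\end{theorem}

{\bf Proof.} The module $A\subseteq G^G$ is torsion-free and $p$-reduced. If it is not cotorsion-free, then there is a non-zero homomorphism $h:J_p\to A$. Put $a=h(1)\ne0$. By continuity $h(\pi)g=\pi(ag)$ for all $\pi\in J_p$ and $g\in G$. So $aG$ lies in the $J_p$-module
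$$H=\{g\in G:J_pg\subseteq G\}.$$
A reduced torsion-free $J_p$-module of finite rank is finitely generated. As $a\notin\Fin G$, we can therefore choose $J_p$-independent elements $c_n\in H$ $(n\in\omega)$.

Let $e_i\in G$ $(i\in I)$ represent a basis of $G/pG$. Each $g\in G$ has an expansion $\sum_i g(i)e_i$ with coefficients in $J_p$ and countable support. The hypothesis on $\lambda$ implies that $I$ is infinite and $|I|^{\aleph_0}=\lambda^{\aleph_0}$. Take an almost disjoint family of $\lambda^{\aleph_0}$ countably infinite subsets of $I$, for instance the branches of a tree ${}^{\omega>}I$ identified with $I$. A countable set has infinite intersection with at most $\cc$ members of the family. Hence $\lambda^{\aleph_0}$ members $u=\{u_0,u_1,\dots\}$ meet the support of every $g\in G$ in a finite set.

For each such $u$ the formula $\sigma_u(g)=\sum_ng(u_n)c_n$ defines an endomorphism of $G$. If $u\ne v$, then $\sigma_u-\sigma_v$ maps $e_{u_n}$ to $c_n$ for almost all $n$, so it is not in $\Fin G$. Thus $|A|=|\End G/\Fin G|\ge\lambda^{\aleph_0}$, a contradiction. \qed

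\begin{remark}\label{3.5}
{\rm Let $R$ be local, and let $A$ be $\aleph_0$-cotorsion-free in the sense of \cite{CG} but not cotorsion-free. An example is $A=J_p$. Then $|A|\ge\cc$. By Theorem \ref{3.4}, a torsion-free reduced module $G$ with $\End G=A\oplus\Fin G$ and $|G|=\lambda\ge|A|$ can exist only if $\lambda^{\aleph_0}=\lambda$. So the cardinals provided by the Black Box are the only possible ones.

Theorems 4.7(a) and 4.8 of \cite{GS} assert the existence of such modules for certain cardinals of cofinality $\omega$, and they cannot hold as stated. For 4.8 take $A=J_p$ and $\lambda=\beth_\omega$. For 4.7(a) take $A=J_p$ and $\lambda=\cc^{+\omega}$ in a model with $\cc^{+\omega}\le2^\cc$. The proof of 4.7 applies \cite[Proposition 4.6(c)]{GS}, which concerns uncountable sequences, to a countable sequence. The result (K3) is not affected.}
\end{remark}

\section{Realizing algebras}

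The main work is the construction of a rigid triangular system.

\begin{proposition}\label{4.1}
Let $A$ be a cotorsion-free algebra of cardinality $\kappa$, and suppose that
$$\text{\rm(A)}\quad \cc\le\kappa<\kappa^{\aleph_0}\qquad\text{or}\qquad\text{\rm(B)}\quad\kappa<2^\cc .$$
Then there is a triangular system $(\Lambda,T')$ with $T'=T\mathbin{\dot\cup}\{s_0,s_1,s_2,s_3\}$ such that the following holds.
\begin{enumerate}
\item[(i)] $|\Lambda|+|T'|\le\kappa^+$ in case {\rm(A)}, and $|\Lambda|+|T'|\le\cc$ in case {\rm(B)}.
\item[(ii)] For every homomorphism $\psi:X(T,R)\to X(T',A)$ there is $a\in A$ with $\psi(b)=ba$ for all $b\in\Lambda$.
\end{enumerate}
\end{proposition}

We treat the two cases together. Put $\nu=\kappa^+$ in case (A) and $\nu=\omega_1$ in case (B). The letters $i,j$ denote non-zero ordinals below $\nu$. Choose pairwise disjoint stationary sets
$$S_i\subseteq\{\delta<\nu:\delta>i,\ \cf\delta=\omega\},$$
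and for each $\delta\in\bigcup_iS_i$ a strictly increasing sequence $\eta_\delta$ of length $\omega$ with supremum $\delta$.

In case (A) let $\mu$ be the least cardinal with $\mu^{\aleph_0}>\kappa$. Then $\cc<\mu\le\kappa$. Also $\cf\mu=\omega$, since otherwise $\mu^{\aleph_0}=\sum_{\theta<\mu}\theta^{\aleph_0}\le\kappa$. Let $I$ be the disjoint union of infinite sets $I_n$ $(n\in\omega)$ whose cardinalities increase strictly to $\mu$. Then $|I_n|^{\aleph_0}\le\kappa$ and $\prod_n|I_n|=\mu^{\aleph_0}\ge\nu$. Choose pairwise distinct functions $f_\delta\in\prod_nI_n$ $(\delta<\nu)$. For each $n$ choose a maximal almost disjoint family ${\cal A}_n$ of countably infinite subsets of $I_n$, and note that $|{\cal A}_n|\le\kappa$.

In case (B) put $I=\nu$ and $f_\delta=\eta_\delta$.

\medskip

{\bf The blocks.} The first block is a countably infinite set $\Lambda_0$ with a distinguished element $b_*$. It is followed, in the order of $i$, by the blocks
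$$C_i=\{c_{i,\alpha}:\alpha\in I\}\quad\text{and}\quad B_i=\{b_{i,\alpha}:\alpha<\nu\},$$
with $C_i$ before $B_i$. Put $\Lambda_i=C_i\cup B_i$, and let $\Lambda$ be the union of all blocks.

Each element of $\Lambda$ has a {\em height}. The elements of $\Lambda_0$ have height $0$, and $b_{i,\alpha}$ has height $\max(i,\alpha)$. The height of $c_{i,\alpha}$ is $i$ in case (A) and $\max(i,\alpha)$ in case (B). Let $\Lambda^\alpha$ be the set of elements of height $<\alpha$. Then $|\Lambda^\alpha|<\nu$ and $|\Lambda|=\nu$.

Let
$${\cal X}=\Lambda\cup\{b+b_*:b_*\ne b\in\Lambda\}\subseteq R^{(\Lambda)}.$$
Choose $x_i\in{\cal X}$ with support in $\Lambda^i$ in such a way that every element of ${\cal X}$ occurs for at least two indices $i$. The support of $x_i$ lies in blocks before $C_i$.

\medskip

{\bf The family $T'$.} Let $s_0,\dots,s_3$ be independent elements of $D$, transferred to $\Lambda_0$. They belong to $\Lambda_0$ and have height $0$. We put $T=\bigcup_iT_i$, where $T_i$ consists of the following elements.

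In both cases, for $\delta\in S_i$ and $\xi<\cc$, take $z_\xi$ and $w_\xi$ from Lemma \ref{2.4} and put into $T_i$ the element
\begin{equation}\label{upper}
t_{\delta,\xi}=\sum_nz_\xi(n)\,b_{i,\eta_\delta(n)}+\sum_nw_\xi(n)\,c_{i,f_\delta(n)} .
\end{equation}
It belongs to $B_i$ and has height $\delta$.

In case (A) fix an enumeration without repetition $e=\{e_0,e_1,\dots\}$ of each $e\in\bigcup_n{\cal A}_n$. For each such $e$ and each $z_{Y,\pi}$ from Lemma \ref{2.3}, put into $T_i$ the element
\begin{equation}\label{lowerA}
\sum_kz_{Y,\pi}(k)\,c_{i,e_k}+\pi x_i .
\end{equation}
It belongs to $C_i$ and has height $i$.

In case (B) fix an independent family $z'_{\xi,\pi}\in D$ $(\xi<\cc,\ \pi\in\Rh)$. For each $\delta\in S_i$ we shall choose a function $g_\delta:\cc\to\{0,1\}$. For all $\xi$ and $\pi$ put into $T_i$ the element
\begin{equation}\label{lowerB}
\sum_nz'_{\xi,\pi}(n)\,c_{i,f_\delta(n)}+g_\delta(\xi)\,\pi x_i .
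\end{equation}
It belongs to $C_i$ and has height $\delta$.

Consider the elements belonging to a fixed block. Their restrictions to it are obtained by transferring an independent family to the members of an almost disjoint family of sets. Hence $(\Lambda,T')$ is a triangular system, whatever the functions $g_\delta$ are. Clause (i) of Proposition \ref{4.1} is clear. Note also that the elements of $T'$ of height $<\alpha$ have support in $\Lambda^\alpha$.

\medskip

{\bf The modules $M_i$.} Fix $i$, and write $x_i=b$ or $x_i=b+b_*$ as in the definition of ${\cal X}$. Let $\rho_i$ be the endomorphism of $R^{(\Lambda)}$ which kills $\Lambda_i$, sends $b$ to $b-x_i$, and fixes the other elements of $\Lambda$. Thus $\rho_i(x_i)=0$. We also write $\rho_i$ for the induced continuous maps on $C(\Lambda,R)$ and $C(\Lambda,A)$. On $C(\Lambda,A)$ we have
\begin{equation}\label{kernel}
\ker\rho_i=x_i\widehat A\oplus C(\Lambda_i,A).
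\end{equation}

The map $\rho_i$ kills $T_i$. Let $t\in T'\setminus T_i$. Then $\rho_i$ deletes the coordinates of $t$ in $\Lambda_i\cup\{b\}$ and possibly subtracts $t(b)$ from the coordinate at $b_*$, which lies in the first block. On its own block, $t$ is changed in at most two places and keeps its values in $R$. Hence the elements $\rho_i(t)$ $(t\in T'\setminus T_i)$ form a triangular system on $\Lambda\setminus(\Lambda_i\cup\{b\})$. Put
$$M_i=X(\rho_i(T'\setminus T_i),A).$$
Then $\rho_i$ maps $X(T',A)$ into $M_i$.

For $i<\alpha<\nu$ define $M_i^\alpha$ in the same way, using only the elements of $\Lambda$ and of $T'$ of height $<\alpha$. These modules form a continuous chain of pure submodules of $M_i$. By Lemma \ref{2.2}(c), $M_i$ and all $M_i^\alpha$ are cotorsion-free. In both cases
$$|M_i^\alpha|\le\kappa+\cc .$$

\medskip

{\bf The choice of $g_\delta$ in case (B).} We proceed by recursion on $\delta$. Let $\delta\in S_i$. The module $M=M_i^\delta$ depends only on the functions $g_\varepsilon$ with $\varepsilon<\delta$, so it is already defined. Call a sequence $(v_n)$ in $M$ {\em admissible} if $\bigcup_n[v_n]\subseteq[m]$ for some $m\in M$, where the brackets refer to fixed coordinate maps of $M$. By (\ref{count}) there are at most $\kappa+\cc$ admissible sequences.

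Given an admissible sequence $(v_n)$ and $0\ne y\in M$, at most one function $g:\cc\to\{0,1\}$ satisfies
\begin{equation}\label{bad}
\sum_nz'_{\xi,\pi}(n)v_n+g(\xi)\pi y\in M\quad\text{for all }\xi<\cc\text{ and }\pi\in\Rh .
\end{equation}
Indeed, two such functions would give $\Rh y\subseteq M$ by subtraction. Since $\kappa+\cc<2^\cc$, we can choose $g_\delta$ so that (\ref{bad}) fails for $g=g_\delta$, for every admissible $(v_n)$ and every $0\ne y\in M$.

This completes the construction.

\begin{lemma}\label{4.2}
If $\delta\in S_i$ and $y\in M_i$ has support in $\Lambda^\delta$, then $y\in M_i^\delta$.
\end{lemma}

{\bf Proof.} Let $t\in T_j$ with $j\ne i$ have height $\ge\delta$. We claim that the support of $t$ has only finitely many points which lie both in the block of $t$ and in $\Lambda^\delta$. If $j\ge\delta$, this block is disjoint from $\Lambda^\delta$. If $j<\delta$, then $t$ has the form (\ref{upper}) or (\ref{lowerB}) for some $\varepsilon\in S_j$ with $\varepsilon\ge\delta$. As $S_i\cap S_j=\emptyset$, we have $\varepsilon>\delta$. So $\eta_\varepsilon(n)\ge\delta$ for almost all $n$, and the claim follows.

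Now write $ry=y_0+\sum\rho_i(t)a_t$ as in (\ref{rep}), and subtract the terms with $t$ of height $<\delta$. The remainder $y'$ still has support in $\Lambda^\delta$. Suppose that $a_t\ne0$ for some $t$ of height $\ge\delta$, and take the last block to which such a $t$ belongs. By Lemma \ref{2.2}(a), $y'$ is non-zero at infinitely many points of this block. By the claim only finitely many of them lie in $\Lambda^\delta$, a contradiction. Hence $y'=y_0$, so $y_0$ has support in $\Lambda^\delta$, and $y\in M_i^\delta$. \qed

\begin{lemma}\label{4.3}
Every homomorphism $\varphi:X(T,R)\to M_i$ satisfies $\varphi(x_i)=0$.
\end{lemma}

{\bf Proof.} Supports are countable, and $|\Lambda^\alpha|<\nu$ for all $\alpha<\nu$. Hence there is a closed unbounded set of ordinals $\delta<\nu$ such that $\varphi(b)$ has support in $\Lambda^\delta$ for every $b\in\Lambda^\delta$. Let $S$ be its intersection with $S_i$, which is stationary. For $\delta\in S$ put
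$$u_n^\delta=\varphi(b_{i,\eta_\delta(n)}),\qquad v_n^\delta=\varphi(c_{i,f_\delta(n)}).$$

Every $t\in T_i$ of height $\delta$ has support in $\Lambda^\delta$. By continuity the same holds for $\varphi(t)$. So Lemma \ref{4.2} shows that $M_i^\delta$ contains all these elements $\varphi(t)$, as well as $\varphi(x_i)$ and all $u_n^\delta$ and $v_n^\delta$. In particular
\begin{equation}\label{values}
\varphi(t_{\delta,\xi})=\sum_nz_\xi(n)u_n^\delta+\sum_nw_\xi(n)v_n^\delta\ \in\ M_i^\delta\qquad(\xi<\cc).
\end{equation}

{\it Case} (A). By (\ref{values}) and Lemma \ref{2.4}, applied to $M_i$, there is for each $\delta\in S$ an element $m_\delta\in M_i^\delta$ with $\bigcup_n[v_n^\delta]\subseteq[m_\delta]$. The chain of the $M_i^\alpha$ is continuous. By Fodor's lemma there is $\alpha<\nu$ such that $m_\delta\in M_i^\alpha$ for stationarily many $\delta\in S$. Since $|M_i^\alpha|\le\kappa$, the element $m_\delta$ is the same for $\kappa^+$ many $\delta$. Now (\ref{count}) and $\cc\le\kappa$ give a set $W\subseteq S$ of size $\kappa^+$ and a single sequence $(v_n)$ such that
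$$\varphi(c_{i,f_\delta(n)})=v_n\quad\text{for all }\delta\in W\text{ and }n\in\omega .$$

The functions $f_\delta$ $(\delta\in W)$ are distinct, and there are more than $\cc$ of them. So for some $n$ the set $\{f_\delta(n):\delta\in W\}\subseteq I_n$ is infinite. By maximality it has infinite intersection with some $e\in{\cal A}_n$. Hence there is an infinite set $Y\subseteq\omega$ such that $\varphi(c_{i,e_k})=v_n$ for all $k\in Y$. For every $\pi\in\Rh$, the image under $\varphi$ of the element (\ref{lowerA}) given by $e$, $Y$ and $\pi$ is
$$\Big(\sum_kz_{Y,\pi}(k)\Big)v_n+\pi\varphi(x_i)=\pi\varphi(x_i).$$
Thus $\Rh\varphi(x_i)\subseteq M_i$. As $M_i$ is cotorsion-free, $\varphi(x_i)=0$.

{\it Case} (B). Take any $\delta\in S$. By (\ref{values}) and Lemma \ref{2.4}, applied to $M_i^\delta$, the sequence $(v_n^\delta)$ is admissible. The images under $\varphi$ of the elements (\ref{lowerB}) of height $\delta$ lie in $M_i^\delta$. So (\ref{bad}) holds for this sequence, with $g=g_\delta$ and $y=\varphi(x_i)$. By the choice of $g_\delta$ we have $\varphi(x_i)=0$. \qed

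{\bf Proof of (\ref{4.1}).} It remains to prove (ii). Let $\psi:X(T,R)\to X(T',A)$ be a homomorphism, let $x\in{\cal X}$, and choose $i\ne j$ with $x=x_i=x_j$. By Lemma \ref{4.3}, applied to $\rho_i\psi$ and $\rho_j\psi$, we have
$$\psi(x)\in\ker\rho_i\cap\ker\rho_j .$$
The sets $\Lambda_i$, $\Lambda_j$ and the support of $x$ are pairwise disjoint. So (\ref{kernel}) gives $\psi(x)=xa_x$ for some $a_x\in\widehat A$, and $a_x\in A$ by Lemma \ref{2.2}(b). For $b\ne b_*$ we obtain
$$ba_b+b_*a_{b_*}=\psi(b+b_*)=(b+b_*)a_{b+b_*}.$$
Hence $a_b=a_{b_*}$, and $a=a_{b_*}$ is as required. \qed

\begin{theorem}\label{4.4}
Let $A$ be a cotorsion-free algebra. Then $A$ is realized in every cardinal $\lambda>|A|$. If $|A|\le2^\cc$, then $A$ is also realized in $|A|$.
\end{theorem}

{\bf Proof.} Let $\kappa=|A|$. We are given $\lambda$ with $\lambda>\kappa$ or $\lambda=\kappa\le2^\cc$. If $\lambda<\cc$, we use (K1). If $\kappa^{\aleph_0}=\kappa$, we use (K2) for $\lambda=\kappa$, and (K3) with $\mu=\kappa^+$ for $\lambda>\kappa$. This includes the case $\kappa=2^\cc$.

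In the remaining cases either $\kappa<2^\cc$ and $\lambda\ge\cc$, or else $2^\cc<\kappa<\kappa^{\aleph_0}$ and $\lambda\ge\kappa^+$. So case (B) or case (A) of Proposition \ref{4.1} provides a system $(\Lambda,T')$ of size $\le\lambda$. Take $F$ of rank $\lambda$ and $V_0,\dots,V_3$ from Theorem \ref{2.5}. Let $G$ be the pure closure in $C(\Lambda,F)$ of
$$X(T,F)+s_0V_0+s_1V_1+s_2V_2+s_3V_3 .$$
Then $G$ is a faithful left $A$-module of cardinality $\lambda$, and $G\subseteq X(T',F)$.

Let $\sigma\in\End G$ and $f\in F$. Each coordinate projection $F\to A$ induces a map $X(T',F)\to X(T',A)$. Compose it with the homomorphism
$$X(T,R)\to G,\qquad y\mapsto\sigma(yf),$$
and apply Proposition \ref{4.1}(ii). The coordinate projections separate the elements of $\widehat F$. It follows that $\sigma(bf)=bf'$ for all $b\in\Lambda$, where $f'\in\widehat F$ does not depend on $b$. By Lemma \ref{2.2}(b) we have $f'\in F$. Thus $\tau(f)=f'$ defines an $R$-endomorphism $\tau$ of $F$. By continuity, $\sigma$ acts on each coordinate as the extension of $\tau$ to $\widehat F$.

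Let $v\in V_j$. Then $s_j\tau(v)=\sigma(s_jv)\in G$, so
$$rs_j\tau(v)=y_0+\sum_{t\in T}te_t+\sum_{k<4}s_kv_k$$
for some $r\ne0$, $y_0\in F^{(\Lambda)}$, $e_t\in F$ and $v_k\in V_k$. Lemma \ref{2.2}(a), applied to the difference of the two sides, gives $r\tau(v)=v_j$. Hence $\tau(v)\in V_j$, because $V_j$ is a summand of $F$. By Theorem \ref{2.5}, $\tau$ is multiplication by an element of $A$, and therefore so is $\sigma$. Thus $\End G=A$. \qed

For the algebra of Theorem \ref{3.3} we now know all sizes of realizing modules: they are exactly the cardinals greater than $|A|$.

Let us say that {\em Corner's theorem holds in} $\lambda$ if every cotorsion-free algebra of cardinality $\lambda$ is realized in $\lambda$.

\begin{corollary}\label{4.5}
\begin{enumerate}
\item[(a)] Corner's theorem holds in every infinite $\lambda\le2^\cc$, and it fails in $\beth_\omega$.
\item[(b)] Under {\rm GCH}, Corner's theorem holds in an infinite cardinal $\lambda$ if and only if $\lambda=\aleph_0$ or $\cf\lambda>\omega$.
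\item[(c)] If {\rm ZFC} is consistent, then Corner's theorem in $\aleph_\omega$ is independent of {\rm ZFC $+$ CH}.
\end{enumerate}
\end{corollary}

{\bf Proof.} Part (a) follows from Theorems \ref{4.4} and \ref{3.3}. Under GCH an uncountable cardinal $\lambda$ is a strong limit if $\cf\lambda=\omega$, and it satisfies $\lambda^{\aleph_0}=\lambda$ otherwise. So (b) follows from (a), Theorem \ref{3.3} and (K2). For (c), compare a model of GCH with a model of CH $+\ 2^{\aleph_1}>\aleph_\omega$. \qed

\begin{remark}
{\rm Among the cardinals $\lambda\ge|A|$, only one case is left undecided. It is the case $\lambda=|A|$, where $\lambda>2^\cc$, $\lambda^{\aleph_0}>\lambda$, and $\lambda$ is not a strong limit of cofinality $\omega$. There are no such cardinals under GCH. We do not know whether Corner's theorem can fail in one of them.}
\end{remark}

\end{document}
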